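\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dbars}{\bar\partial^*}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\z}{\bar z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Strong Closed Range Estimates]{Strong Closed Range Estimates: A Direct Proof of the Necessary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrington and Raich showed that a family of strong closed range estimates for $\dbar$ on $(0,q)$-forms restricts the eigenvalues of both the Levi form and the complex Hessian of the weight. We give a short proof of their theorem, with the same constants and the same $C^2$ hypotheses.

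The proof consists of differentiating one explicit family of forms and computing the second moments of a Gaussian. It uses no Morrey-Kohn-H\"ormander identity, no boundary integrals, and no auxiliary estimate for a model operator.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Weighted $L^2$ estimates have been the standard route to closed range for $\dbar$ since the work of H\"ormander \cite{Hor65}. One usually imposes sign conditions on the Levi form and on the complex Hessian of a function $\vp$, and obtains an estimate for the weight $e^{-t\vp}$ whose constant grows linearly in $t$; see \cite{ChHaRa26} for recent results of this kind. Harrington and Raich \cite{HaRa19} isolated such families under the name of strong closed range estimates, and proved that sign conditions are also necessary. Converses to H\"ormander's estimate under other hypotheses, concerning the weight at interior points, can be found in \cite{DeNiWa19,Ina20}.

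The only earlier proof of the Harrington-Raich theorem that we know is the original one, which adapts \cite[Theorem 3.2.1]{Hor65}. It builds test forms from an arbitrary function of the complex tangential variables and an almost holomorphic cutoff in the normal variable. These are inserted in the Morrey-Kohn-H\"ormander identity, and the limit of each interior and boundary term is computed. The outcome is an inequality for functions on $\C^{n-1}$, from which the eigenvalue bounds are extracted by means of \cite[Lemma 3.2.2]{Hor65}.

In this paper, we replace these steps with a direct computation, which rests on two observations. First, on forms tangent to all level sets of a defining function $r$, the weights $\vp$ and $\vp+r$ give the same formula for the adjoint of $\dbar$. The Levi form therefore enters through the Taylor expansion of $\vp+r$, and no boundary integral is needed. Second, $r$ can be chosen so that the last row and column of the complex Hessian of $\vp+r$ vanish at a given boundary point. The normal variable then needs no special cutoff. We obtain test forms whose weighted density is an explicit Gaussian times $e^{tr}$, and the constants in the theorem are read off from the variances.

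Several ingredients are borrowed. Concentrating forms at a boundary point, the tangential frame, and the nonisotropic scaling come from \cite{Hor65}. The inequality in Proposition \ref{prop:pointwise}, the elementary bound on the cutoff $\chi_t$, and the use of connectedness are in \cite{HaRa19}. Our Gaussians approximate the ground states familiar from the holomorphic Morse inequalities \cite{Dem85}, and Berman's boundary version of those inequalities \cite{Ber05} involves the same linear combinations of the Levi form and the Hessian of the weight. Changing the normal part of a complex Hessian by rescaling the defining function is a classical device. What is new here is the shorter proof obtained by combining them.

We state the results below, fix notation and definitions in Section \ref{sec:notation}, and give the proofs in Section \ref{sec:proofs}.

\subsection{Statements of the Main Results}

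\begin{thm}[{\cite[Theorem 1.1]{HaRa19}}]\label{thm:main}
Let $\Om\subset\C^n$ be a bounded domain with $C^2$ boundary, and let $1\leq q\leq n-1$. Suppose that $\Om$ admits a family of strong closed range estimates on $(0,q)$-forms with weight $\vp\in C^2(\overline\Om)$ and constant $C_q$ (Definition \ref{defn:SCRE}). If $S$ is a connected component of $\partial\Om$, then either $(1)$ holds at all $z\in S$ or $(2)$ holds at all $z\in S$:
\begin{enumerate}
\item At least $n-q$ eigenvalues of the Levi form are nonnegative, and at least $n-q$ eigenvalues of $i\ddbar\vp$ on $T^{1,0}_z(\partial\Om)$ are greater than or equal to $\frac{C_q}{q}$.
\item At least $q+1$ eigenvalues of the Levi form are nonpositive, and at least $q+1$ eigenvalues of $i\ddbar\vp$ on $T^{1,0}_z(\partial\Om)$ are less than or equal to $-\frac{C_q}{n-q-1}$.
\end{enumerate}
If the estimates are only assumed near a point $p\in\partial\Om$, the same conclusion holds with $S=\{p\}$. When $q=n-1$, only $(1)$ occurs.
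\end{thm}

For $z\in\partial\Om$ and $s\geq0$, let $\lambda^s_1(z)\leq\cdots\leq\lambda^s_{n-1}(z)$ be the eigenvalues of $\mathcal L+s\,i\ddbar\vp$ on $T^{1,0}_z(\partial\Om)$, where $\mathcal L$ is the normalized Levi form. Write $x^\pm=\max(\pm x,0)$. All of the analysis goes into the following inequality.

\begin{prop}\label{prop:pointwise}
If $\Om$ admits a family of strong closed range estimates near $p\in\partial\Om$, then for every $s>0$,
\begin{equation}\label{eq:pointwise}
sC_q\leq\sum_{j=1}^q\lambda^s_j(p)^++\sum_{j=q+1}^{n-1}\lambda^s_j(p)^-.
\end{equation}
\end{prop}

\begin{rem}\label{rem:refined}
We also recover the refinement in \cite[Remark 1.2]{HaRa19}: one of the two inequalities
\begin{equation}\label{eq:alternatives}
\lambda^s_q(z)\geq\frac{sC_q}{q},\qquad\lambda^s_{q+1}(z)\leq-\frac{sC_q}{n-q-1}
\end{equation}
holds simultaneously for all $z\in S$ and all $s\geq0$.
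\end{rem}

\section{Notation}\label{sec:notation}

\subsection{\texorpdfstring{$L^2$}{L2} spaces}
Throughout, $\Om\subset\C^n$ is a bounded domain with a $C^2$ defining function $\rho$, and $\vp$ is a real-valued $C^2$ function on a neighborhood of $\overline\Om$. We write $z=(z',x_n+iy_n)$, and the subscripts $z_j$ and $\z_j$ denote derivatives. The forms $d\z_J$, with $J$ increasing, are taken to be orthonormal, and
\[
\norm{f}^2_{L^2(\Om,t\vp)}=\int_\Om|f|^2e^{-t\vp}\,dV.
\]

\subsection{The \texorpdfstring{$\dbar$}{dbar} operator}
Let $\iota_j$ be the contraction determined by $\iota_j\,d\z_k=\delta_{jk}$, so that $\dbar$ and its unweighted formal adjoint are
\[
\dbar f=\sum_{j=1}^n d\z_j\wedge f_{\z_j},\qquad\vartheta f=-\sum_{j=1}^n\iota_jf_{z_j}.
\]
Let $\dbars_{t\vp}$ be the Hilbert space adjoint of $\dbar$ for the weight $e^{-t\vp}$. The only fact we need from the $L^2$ theory is its usual description (see \cite[Sections 4.2--4.3]{ChSh01}): if $f\in C^1_{0,q}(\overline\Om)$ and $\sum_j\rho_{z_j}\iota_jf=0$ on $\partial\Om$, then $f\in\Dom(\dbar)\cap\Dom(\dbars_{t\vp})$ and
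\begin{equation}\label{eq:adjoint}
\dbars_{t\vp}f=\vartheta f+t\sum_{j=1}^n\vp_{z_j}\iota_jf.
\end{equation}
The boundary condition does not depend on the choice of defining function.

\subsection{CR geometry}
We identify $i\ddbar g$ with the Hermitian form $\xi\mapsto\sum_{j,k}g_{z_j\z_k}\xi_j\bar\xi_k$, and compute eigenvalues with respect to $\sum_j|\xi_j|^2$. The \emph{normalized Levi form} $\mathcal L$ at $z\in\partial\Om$ is the restriction of $|\nabla\rho|^{-1}i\ddbar\rho$ to
\[
T^{1,0}_z(\partial\Om)=\Big\{\xi\in\C^n:\sum_j\rho_{z_j}(z)\xi_j=0\Big\}.
\]

\subsection{Estimates for the \texorpdfstring{$\dbar$}{dbar} operator}

\begin{defn}[{\cite[Definition 2.1]{HaRa19}}]\label{defn:SCRE}
Let $1\leq q\leq n-1$ and $C_q>0$. The domain $\Om$ admits a \emph{family of strong closed range estimates}, with weight $\vp$ and constant $C_q$, if for all large $t$ there are functions $\chi_t\in C_0^\infty(\Om)$ such that $\norm{\chi_t}^2_{C^1(\Om)}=o(t^3)$ and
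\begin{equation}\label{eq:SCRE}
tC_q\norm{f}^2_{L^2(\Om,t\vp)}\leq\norm{\dbar f}^2_{L^2(\Om,t\vp)}+\norm{\dbars_{t\vp}f}^2_{L^2(\Om,t\vp)}+\norm{\chi_tf}^2_{L^2(\Om,t\vp)}
\end{equation}
for every $(0,q)$-form $f\in\Dom(\dbar)\cap\Dom(\dbars_{t\vp})$. It admits such a family \emph{near $p\in\partial\Om$} if \eqref{eq:SCRE} is required only for $f$ supported in $\{z\in\overline\Om:|z-p|<\delta_t\}$, for some radii $\delta_t>0$ with $t\delta_t^2\to\infty$.
\end{defn}

\begin{rem}
In \cite{HaRa19}, the local estimates are posed on neighborhoods $U_t$ of $p$, and the size condition is printed as $t\sup_{U_t}|z-p|^2\to\infty$. It is used there, in the proofs of Lemma 2.3 and Theorem 1.1, to mean that $U_t$ contains a ball as above, and we have stated it accordingly. The supremum alone would impose no restriction, since one can add to $U_t$ a ball disjoint from $\overline\Om$. Some restriction is needed: on the unit ball, compactness of the $\dbar$-Neumann operator gives \eqref{eq:SCRE} with $\vp=0$ and $\chi_t=0$ on neighborhoods of $p$ that shrink fast enough.
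\end{rem}

\section{Necessary Conditions for Strong Closed Range Estimates}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:pointwise}]
Fix $s>0$. Set $\mu_j=\lambda^s_j(p)/s$ for $j<n$ and $\mu_n=0$, and write $\mu_j=a_j-b_j$ with $a_j,b_j>0$. We will show that
\begin{equation}\label{eq:goal}
C_q\leq\sum_{j=1}^qa_j+\sum_{j=q+1}^nb_j.
\end{equation}
Letting $a_j\searrow\mu_j^+$ and $b_j\searrow\mu_j^-$ then gives \eqref{eq:pointwise}. Put
\[
A(z)=\sum_{j=1}^na_j|z_j|^2,\qquad B(z)=\sum_{j=1}^nb_j|z_j|^2,\qquad G=A+B.
\]

\textbf{Step 1:} We choose a defining function. Multiply $\rho$ by a constant so that $|\nabla\rho(p)|=1$. After a translation and a unitary change of coordinates, $p=0$, $\rho=y_n+O(|z|^2)$, and the complex Hessian of $\vp+\rho/s$ at $0$ agrees with $\sum_j\mu_j|z_j|^2$ on $\{z_n=0\}$. On all of $\C^n$, this Hessian is therefore $A-B+\re(\ell\,\z_n)$ for some complex linear function $\ell(z)$. Let
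\[
r=\big(s^{-1}-2\im\ell\big)\rho.
\]
This is a $C^2$ defining function near $0$, and
\[
r-\rho/s=-2y_n\im\ell+O(|z|^3)=\re(\ell\,z_n)-\re(\ell\,\z_n)+O(|z|^3).
\]
Hence the complex Hessian of $\vp+r$ at $0$ is $A-B$. By Taylor's theorem,
\begin{equation}\label{eq:taylor}
\vp+r=P+\bar P+A-B+2R,
\end{equation}
where $P$ is a holomorphic polynomial and $R$ is a real $C^2$ function with $\nabla R=o(|z|)$.

\textbf{Step 2:} We construct the test forms. Replacing $\delta_t$ with $\min(\delta_t,t^{-1/4})$, we may assume that $\delta_t\to0$. Let $D_t=\{z\in\Om:|z|<\delta_t\}$. Fix a smooth function $0\leq\zeta\leq1$, compactly supported in the unit ball and equal to $1$ near $0$. For large $t$, define
\[
f_t=e^{t\Phi}\omega_t,\qquad\Phi=P+R-B,\qquad\omega_t=\zeta\Big(\frac z{\delta_t}\Big)\bigwedge_{j=1}^q\Big(d\z_j-\frac{r_{z_j}}{r_{z_n}}\,d\z_n\Big).
\]
The contraction $\sum_jr_{z_j}\iota_j$ annihilates each factor of the wedge product, so
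\begin{equation}\label{eq:tangent}
\sum_{j=1}^nr_{z_j}\iota_j\omega_t=0\quad\text{everywhere}.
\end{equation}
In particular, the $C^1$ form $f_t$ is admissible in \eqref{eq:SCRE}. By \eqref{eq:taylor},
\[
|e^{t\Phi}|^2e^{-t\vp}=e^{t(r-G)}\qquad\text{and}\qquad\vp-\Phi=\bar P+R+A-r.
\]
We now differentiate $f_t$. In \eqref{eq:adjoint} the derivatives of $r$ drop out by \eqref{eq:tangent}, and we find
\begin{align*}
e^{-t\Phi}\,\dbar f_t&=t\sum_{j=1}^n(R_{\z_j}-b_jz_j)\,d\z_j\wedge\omega_t+\dbar\omega_t,\\
e^{-t\Phi}\,\dbars_{t\vp}f_t&=t\sum_{j=1}^n(R_{z_j}+a_j\z_j)\,\iota_j\omega_t+\vartheta\omega_t.
\end{align*}
From here on, $o(1)$ denotes a quantity that tends to $0$ uniformly on $D_t$ as $t\to\infty$. Since $\delta_t\to0$ and $t\delta_t^2\to\infty$, we have
\begin{gather*}
\omega_t=\zeta(z/\delta_t)\,d\z_1\wedge\cdots\wedge d\z_q+o(1),\qquad|\nabla R|=o(1)|z|,\\
|\dbar\omega_t|+|\vartheta\omega_t|=O(\delta_t^{-1})=o(1)\sqrt t.
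\end{gather*}
Since $\chi_t$ vanishes on $\partial\Om$, we also have $|\chi_t|\leq C\norm{\chi_t}_{C^1(\Om)}|r|=o(1)t^{3/2}|r|$ on $D_t$. The form $d\z_1\wedge\cdots\wedge d\z_q$ is annihilated by $d\z_j\wedge{}$ for $j\leq q$ and by $\iota_j$ for $j>q$, and its remaining images under these operators are orthonormal. Thus \eqref{eq:SCRE}, applied to $f_t$ and divided by $t$, gives
\begin{equation}\label{eq:tested}
C_q\int_{D_t}|\omega_t|^2e^{t(r-G)}dV\leq\int_{D_t}\Big(tE(z)+o(1)\big(1+t|z|^2+t^2r^2\big)\Big)e^{t(r-G)}dV,
\end{equation}
where
\[
E(z)=\sum_{j=1}^qa_j^2|z_j|^2+\sum_{j=q+1}^nb_j^2|z_j|^2.
\]

\textbf{Step 3:} We let $t\to\infty$. Since $dy_n=s\,dr$ at $0$, the functions $(z',x_n,r)$ are $C^2$ coordinates near $0$, and $y_n=O(|r|+|z'|^2+x_n^2)$. Substitute
\[
w=\sqrt t\,(z',x_n)\in\C^{n-1}\times\R\subset\C^n,\qquad v=-tr\in(0,\infty).
\]
Then $dV=(s+o(1))\,t^{-n-1/2}\,dw\,dv$, and we cancel $s\,t^{-n-1/2}$ from \eqref{eq:tested}. For fixed $(w,v)$ we have $y_n=O(1/t)$, so $\sqrt t\,z\to w$ and $z/\delta_t\to0$. Hence $z\in D_t$ for large $t$, $|\omega_t(z)|\to1$, $tE(z)\to E(w)$, and $tG(z)\to G(w)$. On $D_t$ we have $tG(z)\geq G(w)$ and $t|z|^2\leq C(|w|^2+v^2)$, so both integrands are bounded by a fixed multiple of $(1+|w|^2+v^2)e^{-v-G(w)}$. By dominated convergence and integration in $v$,
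\[
C_q\int_{\C^{n-1}\times\R}e^{-G(w)}\,dw\leq\int_{\C^{n-1}\times\R}E(w)\,e^{-G(w)}\,dw.
\]
With respect to the Gaussian $e^{-G}$, the mean of $|w_j|^2$ is $\frac1{a_j+b_j}$ for $j<n$ and $\frac1{2(a_n+b_n)}$ for $j=n$. Therefore
\[
C_q\leq\sum_{j=1}^q\frac{a_j^2}{a_j+b_j}+\sum_{j=q+1}^n\frac{b_j^2}{a_j+b_j},
\]
which implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Remark \ref{rem:refined}]
In both the global and the local case, Proposition \ref{prop:pointwise} applies at every $z\in S$. If $q=n-1$, it gives $sC_q\leq q\lambda^s_q(z)^+$, so the first inequality in \eqref{eq:alternatives} holds on $S\times(0,\infty)$. If $q\leq n-2$, it gives
\[
0<sC_q\leq q\,\lambda^s_q(z)^++(n-q-1)\,\lambda^s_{q+1}(z)^-.
\]
Since $\lambda^s_q\leq\lambda^s_{q+1}$, only one term on the right is nonzero. So exactly one of the inequalities \eqref{eq:alternatives} holds at each $(z,s)\in S\times(0,\infty)$. The ordered eigenvalues are continuous in $(z,s)$, so each inequality defines a closed subset of this connected set, and one of them must hold throughout. By continuity, it also holds at $s=0$.

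At $s=0$, the $\lambda^s_j(z)$ are the eigenvalues of the Levi form. As $s\to\infty$, the quotients $\lambda^s_j(z)/s$ converge to the ordered eigenvalues of $i\ddbar\vp$ on $T^{1,0}_z(\partial\Om)$. The first inequality in \eqref{eq:alternatives} bounds the $n-q$ eigenvalues with $j\geq q$ from below, and so yields $(1)$. The second bounds the $q+1$ eigenvalues with $j\leq q+1$ from above, and so yields $(2)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ber05}
R.~Berman, \emph{Holomorphic Morse inequalities on manifolds with boundary}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 1055--1103; arXiv:math/0402104.

\bibitem{ChHaRa26}
D.~Chakrabarti, P.~S. Harrington, and A.~Raich, \emph{The $\bar\partial$-problem on $Z(q)$-domains}, Pacific J. Math. \textbf{342} (2026), no.~1; arXiv:2403.04756.

\bibitem{ChSh01}
S.-C. Chen and M.-C. Shaw, \emph{Partial differential equations in several complex variables}, AMS/IP Studies in Advanced Mathematics, vol.~19, American Mathematical Society, Providence, RI, 2001.

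\bibitem{Dem85}
J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier (Grenoble) \textbf{35} (1985), no.~4, 189--229.

\bibitem{DeNiWa19}
F.~Deng, J.~Ning, and Z.~Wang, \emph{Characterizations of plurisubharmonic functions}, arXiv:1910.06518.

\bibitem{HaRa19}
P.~S. Harrington and A.~Raich, \emph{Strong closed range estimates: necessary conditions and applications}, arXiv:1904.09345.

\bibitem{Hor65}
L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Ina20}
T.~Inayama, \emph{From H\"ormander's $L^2$-estimates to partial positivity}, arXiv:2008.08287.

\end{thebibliography}

\end{document}
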